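\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\GG}{\mathbb{G}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem*{thm*}{Theorem}

\numberwithin{equation}{section}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}

\title[The profinite Galois correspondence]{A short proof of the profinite
Galois correspondence for ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a consistent profaithful $k$-local profinite $G$-Galois extension
of a commutative ring spectrum $A$, with $G$ of finite virtual cohomological
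dimension. Behrens and Davis proved the forward Galois correspondence for
closed subgroups of $G$, and computed the function spectra
$F_A((E^{hH})_k,(E^{hK})_k)$. We deduce both theorems from one projection
formula, which reduces them to facts about profinite sets. The argument also
shows that the extension attached to a quotient $G/H$ is consistent, whatever
the cohomological dimension of $G/H$. As an application, we recover the
agreement of the Devinatz-Hopkins spectra with the continuous homotopy fixed
points of Morava $E$-theory.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Rognes \cite{Rognes} carried the Galois theory of commutative rings over to
commutative ring spectra. Fix a spectrum $k$, with Bousfield localization
$(-)_k$, and a $k$-local cofibrant commutative ring spectrum $A$. We call a map
a \emph{$k$-equivalence} if its localization is an equivalence, and we write
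$\simeq_k$ for a zig-zag of such maps.

\begin{defn}[Finite Galois extension]
Let a finite group $Q$ act by $A$-algebra maps on a $k$-local cofibrant
commutative $A$-algebra $B$. Then $B$ is a \emph{$k$-local $Q$-Galois
extension} of $A$ if the unit $A \to B^{hQ}$ and the map
$$ h : B \wedge_A B \to \Map(Q,B), \qquad
a \wedge b \mapsto (q \mapsto a \cdot qb), $$
are $k$-equivalences. An $A$-algebra $B$ is \emph{faithful} if every
$A$-module $X$ with $B \wedge_A X \simeq_k \ast$ satisfies $X \simeq_k \ast$.
\end{defn}

Behrens and Davis \cite{BD} studied the following profinite version.

\begin{defn}[Profinite Galois extension]\label{def:galois}
Let $\{U_\alpha\}$ be a cofinal system of open normal subgroups of a profinite
group $G$. A \emph{profaithful $k$-local profinite $G$-Galois extension} of $A$
is a directed colimit $E = \colim_\alpha E_\alpha$ of faithful $k$-local
$G/U_\alpha$-Galois extensions of $A$. The transition maps are required to be
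$G$-equivariant, to be cofibrations of commutative $A$-algebras, and to induce
equivalences $E_\alpha \to E_\beta^{hU_\alpha/U_\beta}$. The extension is
\emph{consistent} if the map
$$ A \to \holim_\Delta \, (E^{\wedge_A \bullet+1})_k $$
is an equivalence. It has \emph{finite vcd} if there are an open subgroup $V$
of $G$ and an integer $d \ge 0$ such that $H^s_c(V;-)$ vanishes on discrete
modules for $s > d$.
\end{defn}

We keep their standing assumption on $k$, which holds for $S$,
$H\mathbb{F}_p$, $E(n)$, and $K(n)$.

\begin{assumption}\label{assumption}
We have $(-)_k \simeq ((-)_T)_M$, where $(-)_T$ is smashing and $M$ is a finite
spectrum.
\end{assumption}

Our purpose is to give a short proof of the main results of \cite{BD}. The
first is the forward Galois correspondence \cite[Thm.~7.2.1]{BD}.

\begin{thm*}[\ref{thm:Galois}]
Let $E$ be a consistent profaithful $k$-local profinite $G$-Galois extension of
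$A$ of finite vcd. The following hold for every closed subgroup $H$ of $G$.
\begin{enumerate}
\item There is a consistent profaithful $k$-local profinite $H$-Galois
extension of $(E^{hH})_k$, of finite vcd, which is joined to $E$ by
$H$-equivariant $k$-equivalences.
\item For $H$ normal, there is a consistent profaithful $k$-local profinite
$G/H$-Galois extension of $A$ which is joined to $E^{hH}$ by
$G/H$-equivariant $k$-equivalences.
\end{enumerate}
\end{thm*}

In \cite{BD}, consistency in (2) is obtained only when $G/H$ has finite vcd.
The second result is \cite[Thm.~7.3.1]{BD}.

\begin{thm*}[\ref{thm:funcspec}]
With $E$ as above, any two closed subgroups $H$ and $K$ of $G$ satisfy
$$ F_A((E^{hH})_k,(E^{hK})_k) \simeq ((E[[G/H]])^{hK})_k. $$
\end{thm*}

The motivating example is the action of the extended Morava stabilizer group
$\GG_n$ on Morava $E$-theory $E_n$. Here we recover the comparison
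\cite[Thms.~8.2.1, 8.2.5]{BD}, which originates in Davis's thesis, between the
spectra $E_n^{dhH}$ of Devinatz and Hopkins \cite{DH} and the continuous
homotopy fixed points of \cite{Davis}.

\begin{thm*}[\ref{thm:DH}]
For $H$ closed in $\GG_n$ and $X$ a finite spectrum, we have
$E_n^{dhH} \wedge X \simeq (E_n \wedge X)^{hH}$. The $K(n)$-local $E_n$-Adams
spectral sequence of the left side agrees with the descent spectral sequence of
the right side from the second page on.
\end{thm*}

The proofs run as follows. To a profinite $G$-set $P$ we attach the spectrum
$R(P)$ of continuous equivariant cochains with values in $E$, so that
$R(G/H) \simeq E^{hH}$. The main step is a projection formula: up to
$k$-equivalence, smashing with any $A$-module commutes with the totalization
defining $R(P)$. To prove it, we apply $M \wedge E_\alpha \wedge_A -$ for one
$U_\alpha \le V$. This functor preserves limits and colimits, detects
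$k$-equivalences, and turns $G$-cochains into $U_\alpha$-cochains, whose
cohomology vanishes above degree $d$. The formula implies that $E$ is faithful
and that
$$ E \wedge_A R(P) \simeq_k \Map^c(P,E). $$
The Galois correspondence then comes from the fact that, for $N$ normal in $H$,
the principal bundle $G/N \to G/H$ has a continuous section.

Behrens and Davis proceed differently. They treat open subgroups by Rognes's
finite Galois correspondence. They reach closed subgroups by combining the case
of finite cohomological dimension with a base change lemma and norm
equivalences \cite[Secs.~3.5, 6.3, 7.1]{BD}. We need neither the finite
correspondence nor norm maps. The only theorem of Galois theory used before
Section~\ref{sec:Etheory} is that a finite Galois extension is dualizable. From
\cite{BD} we take only the model structures in which $E^{hH}$ is defined.

Several of the ideas have earlier sources. Lemma~\ref{lem:tot} and
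Proposition~\ref{prop:compare} are known; see \cite{Thomason}, \cite{Jardine},
\cite[Prop.~3.3]{Mitchell}, and \cite[Thm.~7.4]{Davis}. We include their
proofs. The work closest to the main step is that of Clausen and Mathew
\cite[Sec.~4]{CM}, who use a nilpotence criterion to show that hypercompletion
is smashing under bounds on cohomological dimension, and that of Ben-Moshe,
Carmeli, Schlank, and Yanovski \cite{BMCSY}, who relate hyperdescent for a
profinite Galois extension to the faithfulness of its colimit. The projection
formula and the faithfulness of $E$ are forms of these results, proved here
without sheaves or nilpotence. For Morava $E$-theory, compare also \cite{DT}.
Testing Galois conditions after a faithful base change is a method of
\cite{Rognes} and \cite{Mathew}. Under a descendability hypothesis, which we do
not make, profinite $G$-sets are used by Mor \cite{Mor}, and closed subgroups
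are studied by Li and Zhang \cite{LZ}. The pairing in
Section~\ref{sec:funcspec} is that of \cite[Sec.~7.3]{BD}.

Section~\ref{sec:hfp} introduces the cochain spectra, and
Section~\ref{sec:proj} proves the projection formula. The two main theorems are
deduced in Section~\ref{sec:closed}. Section~\ref{sec:Etheory} treats Morava
$E$-theory.

\section{Cochains and homotopy fixed points}\label{sec:hfp}

Let $G$ be a profinite group, with $V$ and $d$ as in
Definition~\ref{def:galois}. After fixing conventions, we give a criterion for
totalization to commute with filtered colimits. We then define cochain spectra
and compare them with homotopy fixed points.

\subsection{Discrete $G$-spectra}

Spectra are symmetric spectra of simplicial sets. A \emph{discrete
$G$-spectrum} is a spectrum with a $G$-action in which every simplex has open
stabilizer. These form a model category whose cofibrations and equivalences are
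the underlying ones, and $(-)^{hG}$ is by definition the right derived functor
of $(-)^G$. For discrete commutative $G$-$A$-algebras, fibrancy refers to the
positive variant of this model structure, which gives the same derived functor
\cite[Secs.~2.3, 3.1, 5.2]{BD}. Our arguments apply to either variant.

Smash products and function spectra are derived, $\pi_*$ denotes true homotopy
groups, and $\Tot$ means $\holim_\Delta$. Finite products and filtered colimits
of spectra preserve equivalences. We use functorial models for $\Tot$ and
$(-)_k$ which preserve commutative algebras. Formulas with elements are
shorthand for maps built from the multiplication and the group action.

We use two facts about profinite groups \cite[I.1.2, I.3.3]{Serre}. For closed
subgroups $N \le H$ of $G$, the projection $G/N \to G/H$ has a continuous
section. For $N$ closed in $V$, the functor $H^s_c(N;-)$ vanishes on discrete
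modules for $s > d$, by Shapiro's lemma.

\subsection{Totalizations and filtered colimits}

Call a cosimplicial spectrum $Y^\bullet$ \emph{$d$-bounded} if
$\pi^s\pi_* Y^\bullet = 0$ for all $s > d$.

\begin{lem}\label{lem:tot}
The functor $\Tot$ commutes with filtered colimits of $d$-bounded cosimplicial
spectra.
\end{lem}

\begin{proof}
Let $Y^\bullet$ be $d$-bounded, and put
$$ D^s = \im(\pi_*\Tot_{s+1}Y^\bullet \to \pi_*\Tot_s Y^\bullet). $$
The first derived couple of the $\Tot$ tower gives exact sequences
$$ \pi^s\pi_*Y^\bullet \to D^s \to D^{s-1} \to \pi^{s+1}\pi_*Y^\bullet, $$
so $D^s \cong D^{s-1}$ for $s > d$. The tower $\{\pi_*\Tot_sY^\bullet\}$ is
pro-isomorphic to $\{D^s\}$. The Milnor sequence therefore gives a natural
isomorphism $\pi_*\Tot Y^\bullet \cong D^d$. Each $\Tot_s$ is a finite homotopy
limit, so $D^d$ commutes with filtered colimits. Finally, a filtered colimit of
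$d$-bounded objects is $d$-bounded.
\end{proof}

\subsection{Cochain spectra}

For a profinite set $Z = \lim_i Z_i$ and a spectrum $X$, put
$\Map^c(Z,X) = \colim_i \Map(Z_i,X)$. This is a filtered colimit of finite
products. Hence it preserves equivalences and $k$-equivalences in $X$, and
\begin{equation}\label{eq:map}
\begin{split}
\pi_*\Map^c(Z,X) & \cong \Map^c(Z,\pi_*X), \\
Y \wedge_A \Map^c(Z,X) & \simeq \Map^c(Z,Y \wedge_A X),
\end{split}
\end{equation}
where in the second line $X$ and $Y$ are $A$-modules.

Let $P$ be a profinite $G$-set, $N$ a closed subgroup of $G$, and $X$ a
discrete $N$-spectrum. Conjugation makes $\Map^c(P,X)$ a discrete $N$-spectrum,
whose fixed points we denote by $\Map^c_N(P,X)$. Let $G^{\bullet+1}$ be the
\v{C}ech nerve of $G \to \ast$, with the diagonal left action. It has a
non-equivariant extra degeneracy, so there is an equivalence
\begin{equation}\label{eq:split}
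\Map^c(P,X) \xrightarrow{\simeq} \Tot \Map^c(G^{\bullet+1} \times P, X).
\end{equation}
A section of $G \to N\backslash G$ gives an isomorphism of $N$-spaces
$G^{s+1} \times P \cong N \times Z$, with trivial action on the profinite set
$Z$. Then $\Map^c_N(G^{s+1} \times P,X) \cong \Map^c(Z,X)$. It follows that
(\ref{eq:map}) also holds for $\Map^c_N(G^{\bullet+1} \times P,-)$, with $N$
acting trivially on $Y$. The comparison maps do not depend on the section, and
they are cosimplicial.

\begin{lem}\label{lem:bounded}
If $N \le V$, then $\Map^c_N(G^{\bullet+1} \times P,X)$ is $d$-bounded.
\end{lem}

\begin{proof}
Applying $\pi_t$ gives $\Map^c(G^{\bullet+1},D)^N$, where $D$ is the discrete
$N$-module $\Map^c(P,\pi_tX)$. The complex $\Map^c(G^{\bullet+1},D)$ is a
resolution of $D$ by coinduced $N$-modules, so its fixed points compute
$H^*_c(N;D)$.
\end{proof}

\begin{defn}
For a discrete $G$-spectrum $X$ and a profinite $G$-set $P$, let
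$$ C^\bullet(P;X) = \Map^c_G(G^{\bullet+1} \times P, X), \qquad
R(P;X) = \Tot C^\bullet(P;X). $$
\end{defn}

There is a coaugmentation $\Map^c_G(P,X) \to R(P;X)$, natural in $P$. For
$P = G/H$, its source is $X^H$. Setting the first coordinate equal to the
identity gives
\begin{equation}\label{eq:inhom}
C^s(P;X) \cong \Map^c(G^s \times P,X).
\end{equation}

\begin{lem}\label{lem:descent}
Let $P' \to P$ be a map of profinite $G$-sets, with \v{C}ech nerve
$P'_\bullet$. If it has a continuous section, not necessarily equivariant, then
$R(P;X) \to \Tot R(P'_\bullet;X)$ is an equivalence.
\end{lem}

\begin{proof}
The right side of (\ref{eq:inhom}) is functorial for all continuous maps in
$P$. For each $s$, the section therefore splits the coaugmented cosimplicial
spectrum $C^s(P;X) \to C^s(P'_\bullet;X)$. Now totalize over $s$ and
interchange the two totalizations.
\end{proof}

\begin{prop}\label{prop:compare}
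For $H$ closed in $G$, there is an equivalence $X^{hH} \simeq R(G/H;X)$ under
$X^H$. It is natural in $X$, and it is an equivalence of commutative
$A$-algebras when $X$ is a discrete commutative $G$-$A$-algebra. If $X$ is
fibrant and $H$ is open, then $X^H \to R(G/H;X)$ is an equivalence.
\end{prop}

\begin{proof}
Put $I^\bullet = \Map^c(G^{\bullet+1},X)$, so that
$C^\bullet(G/H;X) \cong (I^\bullet)^H$. We show that both of the natural maps
\begin{equation}\label{eq:zigzag}
X^{hH} \to \Tot \, (I^\bullet)^{hH} \leftarrow \Tot \, (I^\bullet)^H
\end{equation}
are equivalences. For every closed subgroup $N$, the $N$-spectrum $I^s$ is
coinduced: it has the form $\Map^c(N,Y)$ for a spectrum $Y$. The functor
$\Map^c(N,-)$ preserves all equivalences, and it is right Quillen, being right
adjoint to the forgetful functor. Thus $(I^s)^N \simeq (I^s)^{hN}$. This
settles the second map.

Let $X'$ be a fibrant model for the homotopy limit of $I^\bullet$ in discrete
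$H$-spectra. For $N$ open in $H$, restriction to $N$ is right Quillen, since
its left adjoint $H_+ \wedge_N -$ is non-equivariantly a finite wedge. So
$(X')^N \simeq \Tot \, (I^\bullet)^{hN} \simeq \Tot \, (I^\bullet)^N$. Take the
colimit over the open subgroups $N$ of $H \cap V$. Lemmas~\ref{lem:tot} and
\ref{lem:bounded} give
$$ X' = \colim_N \, (X')^N \simeq \Tot \colim_N \, (I^\bullet)^N
= \Tot I^\bullet. $$
By (\ref{eq:split}), the map $X \to X'$ is therefore an equivalence. Applying
$(-)^{hH}$ to it gives the first map of (\ref{eq:zigzag}). The last assertion
follows because restriction to an open subgroup preserves fibrant objects.
\end{proof}

\section{Base change along a profinite Galois extension}\label{sec:proj}

From now on, $E = \colim_\alpha E_\alpha$ is a consistent profaithful $k$-local
profinite $G$-Galois extension of $A$ of finite vcd. We abbreviate
$C^\bullet(P;E)$ and $R(P;E)$ to $C^\bullet(P)$ and $R(P)$. We first record
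what Assumption~\ref{assumption} says about $A$-modules. We then prove the
projection formula and use it to compute $E \wedge_A R(P)$.

\subsection{Properties of $k$-equivalences}

The next lemma will often be used without comment.

\begin{lem}\label{lem:local}
A map $f$ of $A$-modules is a $k$-equivalence if and only if $M \wedge f$ is an
equivalence. Such maps are preserved by homotopy limits and colimits. For
commutative $A$-algebras $B$, they are preserved by $X \wedge_B Y$ in all three
variables, and by $F_B(X,Y)$ in $X$ and $Y$. In particular,
$F_A(X,Y)_k \simeq F_A(X_k,Y_k)$.
\end{lem}

\begin{proof}
Every $T$-acyclic spectrum is $k$-acyclic, so $A$ is $T$-local. An $A$-module
$X$ is a retract of $A \wedge X$, which is $T$-local because $T$ is smashing.
Hence $X_k \simeq X_M$, and the first claim follows. As $M$ is finite,
$M \wedge -$ commutes with homotopy limits and colimits. For relative smash
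products, use the bar construction. For function spectra, we have
$$ F_B(X,M \wedge Y) \simeq M \wedge F_B(X,Y) \simeq F_B(DM \wedge X,Y), $$
and the dual $DM$ is a retract of $DM \wedge M \wedge DM$. So $F_B(X,Y)$ is
$k$-acyclic whenever $X$ or $Y$ is. The last claim follows since $F_A(X_k,Y_k)$
is $k$-local.
\end{proof}

\subsection{The projection formula}

We begin by restating the Galois condition in terms of cochains.

\begin{lem}\label{lem:cochains}
Multiplication gives levelwise $k$-equivalences of cosimplicial commutative
$A$-algebras
\begin{align}
E_\alpha \wedge_A C^\bullet(P) & \to
\Map^c_{U_\alpha}(G^{\bullet+1} \times P,E), \label{eq:finite} \\
E \wedge_A C^\bullet(P) & \to \Map^c(G^{\bullet+1} \times P,E),
\label{eq:infinite} \\
E^{\wedge_A \bullet+1} & \to C^\bullet(\ast). \label{eq:amitsur}
\end{align}
The last map sends $a_0 \wedge \cdots \wedge a_s$ to the function
$(g_0,\ldots,g_s) \mapsto g_0a_0 \cdots g_sa_s$.
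\end{lem}

\begin{proof}
Write $G^{s+1} \times P \cong G \times Z$, with trivial action on $Z$. By
(\ref{eq:map}), the map (\ref{eq:finite}) in degree $s$ is obtained by applying
$\Map^c(Z,-)$ to
$$ E_\alpha \wedge_A E \to \Map^c_{U_\alpha}(G,E), \qquad
a \wedge b \mapsto (g \mapsto a \cdot gb). $$
Identify the target with $\Map(G/U_\alpha,E)$ by sending $f$ to
$gU_\alpha \mapsto gf(g^{-1})$. The map becomes
$a \wedge b \mapsto (gU_\alpha \mapsto ga \cdot b)$. Up to the order of the
factors, this is the base change along $E_\alpha \to E$ of the $k$-equivalence
$h$ for $E_\alpha$.

The map (\ref{eq:infinite}) is the colimit of the maps (\ref{eq:finite}). For
$P = \ast$, it says by (\ref{eq:inhom}) that
$E \wedge_A C^s(\ast) \to C^{s+1}(\ast)$ is a $k$-equivalence. Since
$C^0(\ast) \cong E$, induction gives (\ref{eq:amitsur}).
\end{proof}

\begin{thm}[Projection formula]\label{thm:proj}
For every $A$-module $X$ and every profinite $G$-set $P$, the natural map
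$$ \theta_X : X \wedge_A R(P) \to \Tot(X \wedge_A C^\bullet(P)) $$
is a $k$-equivalence.
\end{thm}

\begin{proof}
Choose $\alpha$ with $U_\alpha \le V$, and consider the functor
$$ J(Y) = M \wedge E_\alpha \wedge_A Y $$
from $A$-modules to spectra. It preserves homotopy colimits. Since $E_\alpha$
is faithful, a map $f$ is a $k$-equivalence if and only if $Jf$ is an
equivalence. By \cite[Prop.~6.2.1]{Rognes}, a finite $k$-local Galois extension
of $A$ is dualizable in the category of $k$-local $A$-modules. Thus
$$ (E_\alpha \wedge_A Y)_k \simeq F_A(F_A(E_\alpha,A),Y_k), $$
naturally in $Y$. Smashing with $M$ gives
$J(Y) \simeq F_A(F_A(E_\alpha,A),M \wedge Y)$, so $J$ also preserves homotopy
limits. It therefore suffices to show that
$$ J\theta_X : J(X \wedge_A R(P)) \to \Tot J(X \wedge_A C^\bullet(P)) $$
is an equivalence.

By (\ref{eq:finite}) and (\ref{eq:map}), there is a levelwise equivalence
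$$ J(X \wedge_A C^\bullet(P)) \simeq
\Map^c_{U_\alpha}(G^{\bullet+1} \times P, \, M \wedge X \wedge_A E), $$
where $U_\alpha$ acts trivially on $M \wedge X$. By Lemma~\ref{lem:bounded},
this cosimplicial spectrum is $d$-bounded for every $X$. By
Lemma~\ref{lem:tot}, the target of $J\theta_X$ commutes with filtered colimits
in $X$. So does the source, and both are exact in $X$. Now $J\theta_A$ is an
equivalence, and $A$ generates all $A$-modules under shifts, cofibers, and
filtered colimits.
\end{proof}

\subsection{Faithfulness and base change}

\begin{cor}\label{cor:faithful}
The unit $A \to R(\ast)$ is a $k$-equivalence, and $E$ is faithful over $A$.
\end{cor}

\begin{proof}
By (\ref{eq:amitsur}), the first claim restates consistency. If
$E \wedge_A X \simeq_k \ast$, then Theorem~\ref{thm:proj} gives
\[ X \simeq_k X \wedge_A R(\ast) \simeq_k
\Tot(X \wedge_A E^{\wedge_A \bullet+1}) \simeq_k \ast. \qedhere \]
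\end{proof}

\begin{cor}\label{cor:basechange}
There are $k$-equivalences of commutative $E$-algebras, natural in $P$,
$$ E \wedge_A R(P) \to \Tot\Map^c(G^{\bullet+1} \times P,E)
\leftarrow \Map^c(P,E). $$
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:proj} for $X = E$ with (\ref{eq:infinite}) and
(\ref{eq:split}).
\end{proof}

\begin{cor}\label{cor:limits}
For cofiltered limits and fiber products of profinite $G$-sets, the maps
$$ \colim_i R(P_i) \to R(\lim_i P_i), \qquad
R(P_1) \wedge_{R(P_0)} R(P_2) \to R(P_1 \times_{P_0} P_2) $$
are $k$-equivalences.
\end{cor}

\begin{proof}
By the two preceding corollaries, we may replace $R$ with $\Map^c(-,E)$ and
forget the $G$-actions. The first map is then an isomorphism, by compactness.
The second is an equivalence for finite sets, as one sees by decomposing over
the points of $P_0$. Every diagram $P_1 \to P_0 \leftarrow P_2$ of profinite
sets is a cofiltered limit of such diagrams of finite sets, so the general case
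follows by taking a filtered colimit.
\end{proof}

\section{Homotopy fixed points for closed subgroups}\label{sec:closed}

We now identify $E^{hH}$ for closed $H$, and then prove the two main theorems.
Replace $E$ by a fibrant model in discrete commutative $G$-$A$-algebras, still
denoted $E$. Since $C^\bullet(P;-)$ preserves equivalences, the results of
Section~\ref{sec:proj} remain valid.

\subsection{Fixed points and homotopy fixed points}

\begin{prop}\label{prop:fixed}
For every closed subgroup $H$ of $G$, the maps
\begin{gather*}
E^H = \colim_{H \le U \le_o G} E^U \to R(G/H) \simeq E^{hH}, \\
h_H : E \wedge_A E^H \to \Map^c(G/H,E), \qquad
a \wedge b \mapsto (gH \mapsto a \cdot gb),
\end{gather*}
are $k$-equivalences. Here $U$ runs over the open subgroups containing $H$.
\end{prop}

\begin{proof}
Each $E^U \to R(G/U)$ is an equivalence, by Proposition~\ref{prop:compare}.
Since $G/H = \lim_U G/U$, the first claim follows from
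Corollary~\ref{cor:limits}. The maps $E \wedge_A E^H \to E \wedge_A R(G/H)$ and
$h_H$ form a commutative square with the two maps of
Corollary~\ref{cor:basechange}, which gives the second claim.
\end{proof}

Suppose that $N$ is closed and normal in $H$. Then $H/N$ acts on
$R(G/N) \simeq E^{hN}$ through right translation on $G/N$, and the
$k$-equivalence $E^N \to R(G/N)$ is equivariant. Thus the discrete
$H/N$-spectrum $E^N$ is a $k$-local model of $E^{hN}$ with its residual action.

\subsection{The Galois correspondence}

\begin{prop}\label{prop:pair}
Let $N \trianglelefteq H$ be closed subgroups of $G$, and put $Q = H/N$.
\begin{enumerate}
\item The map $E^H \to \Tot \, (E^N)^{\wedge_{E^H} \bullet+1}$ is a
$k$-equivalence.
\item If $Q$ is finite, then, up to cofibrant replacement, $(E^N)_k$ is a
faithful $k$-local $Q$-Galois extension of $(E^H)_k$.
\end{enumerate}
\end{prop}

\begin{proof}
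By Proposition~\ref{prop:fixed}, we may replace $E^H \to E^N$ with the map
$$ B = R(G/H) \to B' = R(G/N). $$
The projection $p : G/N \to G/H$ has a continuous section $\sigma$. Its
\v{C}ech nerve is the bar construction $G/N \times Q^\bullet$ for the right
action of $Q$. Corollary~\ref{cor:limits} and Lemma~\ref{lem:descent} give
\begin{equation}\label{eq:torsor}
(B')^{\wedge_B \bullet+1} \xrightarrow{\simeq_k} R(G/N \times Q^\bullet),
\qquad B \xrightarrow{\simeq} \Tot R(G/N \times Q^\bullet).
\end{equation}
This proves (1).

If $Q$ is finite, then $R(G/N \times Q^\bullet) \simeq \Map(Q^\bullet,B')$ is
the cobar construction computing $(B')^{hQ}$. So the second map of
(\ref{eq:torsor}) is $B \to (B')^{hQ}$, and the first, in degree one, is $h$.
These are the two Galois conditions.

It remains to prove faithfulness. By Corollary~\ref{cor:basechange}, the
algebra map $E \wedge_A B \to E \wedge_A B'$ is $k$-equivalent to
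$$ p^* : \Map^c(G/H,E) \to \Map^c(G/N,E), $$
which has the algebra retraction $\sigma^*$. For a $B$-module $Y$, it follows
that $(E \wedge_A Y)_k$ is a retract of $(E \wedge_A B' \wedge_B Y)_k$. Hence
$B' \wedge_B Y \simeq_k \ast$ implies $E \wedge_A Y \simeq_k \ast$, and then
$Y \simeq_k \ast$ by Corollary~\ref{cor:faithful}.
\end{proof}

\begin{thm}\label{thm:Galois}
Let $N \trianglelefteq H$ be closed subgroups of $G$. Then
$E^N \simeq_k E^{hN}$ is joined, by $k$-equivalences of discrete commutative
$H/N$-$A$-algebras, to a consistent profaithful $k$-local profinite
$H/N$-Galois extension of $(E^{hH})_k$. In particular:
\begin{enumerate}
\item $E$ is equivariantly $k$-equivalent to such an extension of $(E^{hH})_k$,
with group $H$ and of finite vcd;
\item if $H$ is normal in $G$, then $E^{hH}$ is equivariantly $k$-equivalent to
such an extension of $A$, with group $G/H$.
\end{enumerate}
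\end{thm}

\begin{proof}
Put $N_\alpha = N(H \cap U_\alpha)$. The groups $N_\alpha/N$ form a cofinal
system of open normal subgroups of $H/N$. Define
$$ L_\alpha = (E^{N_\alpha})_k, \qquad L = \colim_\alpha L_\alpha. $$
These are algebras over $(E^H)_k \simeq (E^{hH})_k$, and the map
$E^N = \colim_\alpha E^{N_\alpha} \to L$ is an equivariant $k$-equivalence. By
Proposition~\ref{prop:pair}(2) for $N_\alpha \trianglelefteq H$, each
$L_\alpha$ is a faithful $H/N_\alpha$-Galois extension of $(E^H)_k$. The same
statement for $N_\beta \trianglelefteq N_\alpha$ shows that
$L_\alpha \to L_\beta^{hN_\alpha/N_\beta}$ is an equivalence. By
Proposition~\ref{prop:pair}(1), $L$ is consistent.

The cofibrancy conditions of Definition~\ref{def:galois} are arranged as
follows. Choose a cofibrant model $B \to (E^H)_k$. The $L_\alpha$, with their
actions, form a diagram of commutative $B$-algebras on the category
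$\mathcal{I}$ whose morphisms $\alpha \to \beta$, for $\alpha \le \beta$, are
the $H$-maps $H/N_\beta \to H/N_\alpha$. Replace it by a projectively cofibrant
diagram. For any projective cofibration $Y \to Y'$ and any $\beta \to \gamma$,
the map $Y_\gamma \amalg_{Y_\beta} Y'_\beta \to Y'_\gamma$ is a cofibration.
Indeed, it suffices to check this on generating cofibrations, where it holds
because $\mathcal{I}(\alpha,\beta) \to \mathcal{I}(\alpha,\gamma)$ is
injective. So the new diagram has cofibrant terms, and its transition maps are
cofibrations. Its colimit maps to $L$ by an equivariant equivalence.

Part (1) is the case $N = \{e\}$; the open subgroup $H \cap V$ shows that $H$
has finite vcd. Part (2) is the case of the pair $H \trianglelefteq G$, where
Corollary~\ref{cor:faithful} allows us to take $B = A$.
\end{proof}

\subsection{Function spectra}\label{sec:funcspec}

For $U$ open in $G$, give $E[G/U] = E \wedge (G/U)_+$ the diagonal action. By
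definition,
$$ (E[[G/H]])^{hK} = \holim_{H \le U \le_o G} \, (E[G/U])^{hK}. $$

\begin{thm}\label{thm:funcspec}
For closed subgroups $H$ and $K$ of $G$, we have
$$ F_A((E^{hH})_k,(E^{hK})_k) \simeq ((E[[G/H]])^{hK})_k. $$
\end{thm}

\begin{proof}
For $U$ open, consider the pairing
$$ E[G/U] \wedge_A E^U \to E, \qquad (a,gU) \wedge b \mapsto a \cdot gb. $$
It is $G$-equivariant, with trivial action on $E^U$, and it is compatible with
inclusions of open subgroups. It therefore induces cosimplicial maps, natural
in $U$,
$$ \psi_U : C^\bullet(G/K;E[G/U]) \to F_A(E^U,C^\bullet(G/K)). $$
Fix a degree $s$, and let $Y$ be the $E$-module $\Map^c(G^s \times G/K,E)$. By
(\ref{eq:inhom}) and (\ref{eq:map}), the map $\psi_U$ in this degree is
$$ Y[G/U] \simeq F_E(\Map(G/U,E),Y) \xrightarrow{h_U^*}
F_E(E \wedge_A E^U,Y) \simeq F_A(E^U,Y), $$
since on the summand indexed by $gU$ both are adjoint to
$y \wedge b \mapsto y \cdot gb$. By Proposition~\ref{prop:fixed} and
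Lemma~\ref{lem:local}, this is a $k$-equivalence.

Totalizing and using Proposition~\ref{prop:compare}, we obtain
$(E[G/U])^{hK} \simeq_k F_A(E^U,E^{hK})$, naturally in $U$. Taking the homotopy
limit over the open subgroups containing $H$ gives
$$ (E[[G/H]])^{hK} \simeq_k F_A(E^H,E^{hK}) \simeq_k F_A(E^{hH},E^{hK}). $$
Now localize and apply the last assertion of Lemma~\ref{lem:local}.
\end{proof}

\section{The case of Morava $E$-theory}\label{sec:Etheory}

Let $k = K(n)$, $A = S_{K(n)}$, and $G = \GG_n$. We recall why the preceding
results apply, and then compare the two kinds of homotopy fixed points.

\subsection{The Devinatz-Hopkins spectra}

Devinatz and Hopkins \cite[Thms.~1, 3, 4, Def.~1.5]{DH} construct a
contravariant functor $G/U \mapsto E_n^{dhU}$ from finite $G$-orbits to
$k$-local commutative ring spectra. It satisfies $E_n^{dhG} \simeq A$, and
$E_n^{dhU} \simeq (E_n^{dhW})^{hU/W}$ for $W$ open and normal in $U$. For
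closed $H$, they put
$$ E_n^{dhH} = (\colim_{H \le U \le_o G} E_n^{dhU})_k, $$
and they show that the trivial subgroup gives $E_n$.

For $W$ open and normal in $G$, the spectrum $E_n^{dhW}$ is a faithful
$k$-local $G/W$-Galois extension of $A$
\cite[Thm.~5.4.4, Prop.~5.4.9]{Rognes}. So $F_n = \colim_W E_n^{dhW}$ is a
profaithful profinite extension with $(F_n)_k \simeq E_n$. It is consistent
because the $K(n)$-local $E_n$-Adams resolution of $S_{K(n)}$ converges
\cite[App.~A]{DH}. It has finite vcd because $G$ is a compact $p$-adic analytic
group. Let $E$ be its fibrant model.

For a finite spectrum $X$, Davis \cite{Davis} defines $(E_n \wedge X)^{hH}$ as
$\holim_I (F_n \wedge M_I \wedge X)^{hH}$. Here $\{M_I\}$ is a tower of
generalized Moore spectra with $\holim_I (Y \wedge M_I) \simeq Y_k$ for
$E(n)$-local $Y$. Thus $(E_n \wedge X)^{hH} \simeq (E^{hH})_k \wedge X$. His
descent spectral sequence is the Bousfield-Kan spectral sequence of
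$$ \holim_I \Map^c_H(H^{\bullet+1},F_n \wedge M_I \wedge X) \simeq
(\Map^c_H(H^{\bullet+1},E) \wedge X)_k. $$

\subsection{Comparison of the two constructions}

\begin{thm}\label{thm:DH}
For $H$ closed in $\GG_n$, we have $E_n^{dhH} \simeq E_n^{hH}$, and hence
$E_n^{dhH} \wedge X \simeq (E_n \wedge X)^{hH}$ for finite $X$. The
$K(n)$-local $E_n$-Adams spectral sequence for $E_n^{dhH} \wedge X$ and the
descent spectral sequence for $(E_n \wedge X)^{hH}$ are isomorphic from the
second page on.
\end{thm}

\begin{proof}
Functoriality gives compatible maps $E_n^{dhU} \to E^U$ for open $U$. For $W$
open and normal in $G$, the composite
$$ E \wedge_A E_n^{dhW} \to E \wedge_A E^W \xrightarrow{h_W} \Map(G/W,E) $$
is a base change of the Galois map $h$, and so is a $k$-equivalence. By
Proposition~\ref{prop:fixed} and the faithfulness of $E$, the map
$E_n^{dhW} \to E^W$ is a $k$-equivalence. For any open $U$, choose such a
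$W \le U$ and take $U/W$-homotopy fixed points. By
Proposition~\ref{prop:pair}(2), the map $E_n^{dhU} \to E^U$ is a
$k$-equivalence. The colimit over $U \ge H$ now gives
$E_n^{dhH} \simeq (E^H)_k \simeq (E^{hH})_k$.

From the second page on, the Adams spectral sequence is therefore the
Bousfield-Kan spectral sequence of
$(E^{\wedge_A \bullet+1} \wedge_A E^H \wedge X)_k$. Consider the cosimplicial
maps
$$ E^{\wedge_A \bullet+1} \wedge_A E^H \to C^\bullet(\ast) \wedge_A E^H
\to \Map^c_H(G^{\bullet+1},E) \to \Map^c_H(H^{\bullet+1},E). $$
The first is a levelwise $k$-equivalence, by (\ref{eq:amitsur}). So is the
second, which is multiplication: in degree $s$, (\ref{eq:inhom}) identifies it
with $\Map^c(G^s,h_H)$. The third is restriction. It is a cosimplicial homotopy
equivalence, because there is a continuous $H$-map $G \to H$, and any two
$H$-maps $P \to P'$ induce equivariantly homotopic simplicial maps
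$P^{\bullet+1} \to (P')^{\bullet+1}$. After applying $(- \wedge X)_k$, all
three maps thus induce isomorphisms on $\pi^*\pi_*$, and hence on all later
pages.
\end{proof}

\end{document}
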